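\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\db}{\overline\partial_b}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cinf}{\mathscr C^\infty}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Weyl law for the Kohn Laplacian]
{The Weyl law for the Kohn Laplacian on functions on pseudoconvex CR manifolds}
\author{Claude}
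\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact pseudoconvex CR manifold of dimension $2n+1$ and let
$\Box_b$ be the Kohn Laplacian on functions. For strongly pseudoconvex $X$ we
prove the Weyl law for $\Box_b$ conjectured by Bosch, Gonzales, Spinelli, Udell
and Zeytuncu. We then allow the Levi form to degenerate, provided that its small
eigenvalues are comparable, which is always true in dimension three. The number
of eigenvalues in $[1,\lambda]$, divided by $\lambda^{n+1}$, converges to an
explicit integral of the Levi form, whether this integral is finite or not.
Neither embeddability nor finite type is assumed.

\bigskip
\noindent{\sc Mathematics Subject Classification}: 32W10, 32V20, 35P20.

\smallskip
\noindent{\sc Keywords}: Kohn Laplacian, Weyl law, pseudoconvex CR manifolds
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectral asymptotics of the Kohn Laplacian $\Box_b$ on a compact strongly
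pseudoconvex CR manifold of dimension $2n+1$ are well understood on
$(0,q)$-forms with $0<q<n$. The heat kernel was constructed by Stanton and
Tartakoff \cite{ST84} and by Beals, Greiner and Stanton \cite{BGS84}, and Ponge
\cite{Po} computed the Weyl coefficient for nondegenerate Levi forms in all
hypoelliptic degrees. For the $\ol\partial$-Neumann problem the Weyl law is due
to M\'etivier \cite{Me81}, and Fu \cite{Fu08} related eigenvalue growth to finite
type in $\C^2$.

These results leave out $\Box_b$ on functions. This operator is not hypoelliptic.
Its kernel is typically infinite dimensional, and in dimension three its
eigenvalues may accumulate at zero. On spheres the spectrum was found by Folland
\cite{Fo72}, and the leading term of the counting function of the positive
eigenvalues was computed by Bansil and Zeytuncu \cite{BZ} and by Bosch, Gonzales,
Spinelli, Udell and Zeytuncu \cite{BGSUZ}. The latter authors conjectured that
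their formula extends to all compact embeddable strongly pseudoconvex CR
manifolds. They also posed the problem of finding the leading coefficient on a
general pseudoconvex CR manifold. The subsequent results on Heisenberg manifolds
\cite{FKZ} and on lens spaces \cite{FKPSSZ}, where the problem is restated, rest
on explicit lists of eigenvalues.

In this paper we prove the conjecture, and we solve the general problem for a
class of weakly pseudoconvex manifolds which contains all those of dimension three.

Let $(X,T^{1,0}X)$ be a compact CR manifold of hypersurface type and of dimension
$2n+1$, $n\ge1$. We assume that $X$ is pseudoconvex: there is a nowhere vanishing
real $1$-form $\theta$ which annihilates $T^{1,0}X$ and whose Levi form
$\mathcal L(Z,\ol{Z'})=i\theta([Z,\ol{Z'}])$ is positive semidefinite. Fix any
Hermitian metric on $T^{1,0}X$ and any smooth positive density $dv$, and let
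$\Box_b=\db^*\db$ act in $L^2(X,dv)$. For $a>0$ put
\[
N_a(\lambda)=\rank\mathbf 1_{[a,\lambda]}(\Box_b)\in\N_0\cup\{\infty\}.
\]
Let $0\le\mu_1\le\dots\le\mu_n$ be the eigenvalues of $\mathcal L$, and set
$X_+=\{\mu_1>0\}$ and $X_0=\{\mu_1=0\}$. We define
\begin{equation}\label{W}
W=\frac{\mu_1\cdots\mu_n}{(n+1)(2\pi)^{n+1}}
\Big(\sum_{k\in\N_0^n\setminus\{0\}}\frac1{(k\cdot\mu)^{n+1}}
+\sum_{k\in\N^n}\frac1{(k\cdot\mu)^{n+1}}\Big)\quad\text{on }X_+,
\end{equation}
and $W=+\infty$ on $X_0$. The term $k=(1,0,\dots,0)$ and the inequality
$k\cdot\mu\ge|k|\mu_1$ show that
\begin{equation}\label{Wsize}
W\asymp\mu_1\cdots\mu_n\,\mu_1^{-n-1}\quad\text{on }X_+.
\end{equation}
Let $dm=|\theta\wedge i\omega^1\wedge\ol\omega^1\wedge\dots\wedge
i\omega^n\wedge\ol\omega^n|$, where the $(1,0)$-forms $\omega^j$ are dual to an
orthonormal frame. The measure $W\,dm$ does not depend on the choice of $\theta$.

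If $X$ is strongly pseudoconvex and embeddable, then $\db$ has closed range
\cite{Ko86}. For small $a$, $N_a(\lambda)$ is then the number $N(\lambda)$ of all
positive eigenvalues up to $\lambda$.

\begin{thm}[Strongly pseudoconvex case]\label{thm1}
Let $X$ be compact, strongly pseudoconvex and embeddable. Then
\[
N(\lambda)=\lambda^{n+1}\int_XW\,dm+o(\lambda^{n+1}),\qquad\lambda\to\infty.
\]
In particular, if the Hermitian metric is the Levi form, then
\begin{equation}\label{levi}
\lim_{\lambda\to\infty}\frac{N(\lambda)}{\lambda^{n+1}}
=\frac{\int_X|\theta\wedge(d\theta)^n|}{(n+1)!\,(2\pi)^{n+1}}
\sum_{k=1}^\infty\frac1{k^{n+1}}
\left[\binom{k+n-1}{n-1}+\binom{k-1}{n-1}\right].
\end{equation}
\end{thm}

Thus the coefficient per unit volume is that of the sphere, as conjectured in
\cite{BGSUZ}. Theorem~\ref{thm1} is a special case of our main result, which
uses the following condition.

\begin{defin}[Condition (C)]
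We say that $X$ satisfies condition (C) if every $p\in X_0$ has a neighborhood
on which $\mu_r\le C\mu_1$ for some constant $C$, where
$r=\dim\ker\mathcal L_p$.
\end{defin}

Condition (C) holds if the Levi form has corank at most one everywhere, and so
it always holds when $n=1$. It also holds under Derridj's condition \cite{De78}
that all the eigenvalues are comparable.

\begin{thm}[Weyl law]\label{thm2}
Let $X$ be a compact pseudoconvex CR manifold and let $a>0$.
\begin{itemize}
\item[(i)] We have $\liminf_{\lambda\to\infty}\lambda^{-n-1}N_a(\lambda)\ge\int_XW\,dm$.
\item[(ii)] If condition {\rm(C)} holds, then
\begin{equation}\label{weyl}
\lim_{\lambda\to\infty}\lambda^{-n-1}N_a(\lambda)=\int_XW\,dm\in(0,+\infty].
\end{equation}
\end{itemize}
\end{thm}

By (i), formula \eqref{weyl} also holds whenever the integral diverges. We do
not prove it in the one remaining case, where the integral converges and (C)
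fails. The integral can converge at weakly pseudoconvex points in every
dimension; see Section~\ref{examples}. In dimension three the answer is complete.

\begin{cor}\label{cor3}
On every compact pseudoconvex CR manifold of dimension three,
\[
\lim_{\lambda\to\infty}\lambda^{-2}N_a(\lambda)=\frac1{24}\int_X\frac{dm}{\mu_1}.
\]
In particular, $N_a(\lambda)=O(\lambda^2)$ if and only if $1/\mu_1$ is integrable.
\end{cor}

We also determine the distribution of the eigenfunctions and the leading term of
the heat trace; see Corollary~\ref{local}.

The lower bound comes from rescaling $\Box_b$ to a model operator at each point.
This technique goes back to M\'etivier \cite{Me76}; for the Kohn and
$\ol\partial$-Neumann Laplacians see \cite{HZ23,HMZ}. The upper bound requires
compactness, which $\Box_b$ does not provide directly. Using Kohn's microlocal
splitting \cite{Ko85}, we write a function with spectrum of size $\lambda$ as
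$f_0-\lambda^{-1/2}\sum Z_jf_j$, where each $f_j$ satisfies a subelliptic
estimate. We then count the $f_j$ on cells adapted to $\lambda$ and to the Levi
form, in the manner of Fefferman and Phong \cite{FP83}. The cells are variants of
the balls of Nagel, Stein and Wainger \cite{NSW85} and of the polydiscs of Cho
\cite{Cho94}. The point is that the cell at $x$ has volume at least
$c\lambda^{-n-1}W(x)^{-1}$, and that the integrability of $W$ by itself forces
the finite type condition needed on the cells. Hence no positive proportion of
the spectrum concentrates on $X_0$.

The paper is arranged as follows. Section~\ref{prelim} fixes notation and
introduces scaled coordinates. Section~\ref{model} treats the model operator and
proves the lower bound. Section~\ref{uniform} contains the uniform estimates. In
Section~\ref{final} we finish the proofs and give examples.

\section{Preliminaries}\label{prelim}

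\subsection{Standard notation}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The ball of radius $\varrho$
about $0$ in $\R^{2n+1}$ is $B_\varrho$, the Sobolev norm of order $\sigma$ is
$\|\cdot\|_\sigma$, and $\Lambda=(1-\Delta)^{1/2}$. On $\R^{2n+1}$ we use the
measure $dm_0=2^n\,dy$. A vector field is \emph{horizontal} if $\theta$
annihilates it.

On a small open set $U\subset X$ choose an orthonormal frame $Z_1,\dots,Z_n$ of
$T^{1,0}X$ and a real vector field $T$ with $\theta(T)=1$. Put $D=-iT$ and
$L_{jk}=\mathcal L(Z_j,\ol Z_k)$. Then
\begin{equation}\label{comm}
[Z_j,\ol Z_k]=L_{jk}D\quad\text{modulo horizontal fields}.
\end{equation}
The components of $\db u$ are $\ol Z_ju$, and
$\db^*\alpha=\sum_j(-Z_j+a_j)\alpha_j$ with smooth $a_j$. We give $\db$ its
maximal domain. We also use the real frame
\[
Y_0=T,\qquad Y_{2j-1}=Z_j+\ol Z_j,\qquad Y_{2j}=i(Z_j-\ol Z_j),
\qquad [Y_i,Y_j]=\sum_kc_{ij}^kY_k.
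\]

We need three classical facts.
\begin{itemize}
\item[(F1)] (Glaeser's inequality) If $g\ge0$ has bounded $\mathscr C^2$ norm near
a compact set, then $|dg|^2\le Cg$ on that set, with $C$ controlled by this norm.
\item[(F2)] (Friedrichs' lemma) If $f$ and $Af$ are locally in $L^2$, where $A$ is
a first order system with smooth coefficients, then the mollifications $f_t$
satisfy $Af_t\to Af$ locally in $L^2$. We use this to extend first order
estimates and integrations by parts from smooth functions.
\item[(F3)] (Sharp G\aa rding inequality, \cite[\S18.1]{Ho85}) If $A$ is a
classical pseudodifferential system of order one with positive semidefinite
principal symbol, then $\re(Af,f)\ge-C\|f\|^2$ for smooth $f$ supported in a
fixed compact set.
\end{itemize}

\subsection{Scaled coordinates}
Let $K\subset U$ be compact. A \emph{scale} is a family
$\eps=(\eps_0,\dots,\eps_{2n})$ of positive functions on a neighborhood of $K$,
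depending on $\lambda$, such that $\eps_{2j-1}=\eps_{2j}$ and $\eps\to0$ in
$\mathscr C^1$ as $\lambda\to\infty$. For $x\in K$ put
\[
\Phi_x(y)=\exp\Big(\sum_j\eps_j(x)y_jY_j\Big)x,\qquad
\wh Y_j=\eps_j(x)\Phi_x^*Y_j,\qquad \wh Z_j=\eps_{2j}(x)\Phi_x^*Z_j .
\]
The map $\Phi_x$ is a linear dilation followed by a fixed exponential chart. The
structure functions of the frame $\wh Y$ are
\begin{equation}\label{chat}
\wh c_{ij}^{\,k}=\frac{\eps_i(x)\eps_j(x)}{\eps_k(x)}\;c_{ij}^k\circ\Phi_x .
\end{equation}

\begin{lem}\label{frames}
Suppose that the functions \eqref{chat} are bounded in $\Cinf(\ol B_1)$,
uniformly in $x\in K$ and in large $\lambda$. Then the frame $\wh Y$ and its dual
coframe are uniformly bounded in $\Cinf$ on a fixed ball about $0$.
\end{lem}

\begin{proof}
Write the dual coframe as $\eta^k=\sum_jA^k_j(y)\,dy_j$. The Euler field
$E=\sum y_j\partial_{y_j}$ equals $\sum y_j\wh Y_j$. By Cartan's formula, the Lie
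derivative of $\eta^k$ along $E$ is $dy_k-\sum_{i,j}y_i\wh c_{ij}^{\,k}\eta^j$.
Hence $S(t)=tA(ty)$ solves the linear equation
\begin{equation}\label{ode}
S'(t)=I-\Big(\sum_iy_i\,\wh c_{ij}^{\,k}(ty)\Big)_{k,j}S(t),\qquad S(0)=0.
\end{equation}
So $A=S(1)$ is bounded in $\Cinf(\ol B_1)$. Since $A(0)=I$, its inverse is bounded
in $\Cinf$ on a smaller ball.
\end{proof}

For $|y|\le1$ the map $x\mapsto\Phi_x(y)$ tends to the identity in $\mathscr C^1$,
uniformly in $y$. For large $\lambda$ it is therefore injective near $K$, with
Jacobian $1+o(1)$. If $g\ge0$ is integrable and $\phi$ is continuous with support
in $K$, we get
\begin{equation}\label{change}
\int_Kg(\Phi_x(y))\,dv(x)\le2\|g\|_{L^1},\qquad
\int\phi(x)g(\Phi_x(y))\,dv(x)=\int\phi g\,dv+o(1)\|g\|_{L^1},
\end{equation}
uniformly in $g$ and $y$. Given a real $\zeta\in\Cinf_c(B_1)$ with
$\int\zeta^2dm_0=1$, define
\[
R_x:L^2(X,dv)\to L^2(\R^{2n+1},dm_0),\qquad R_xf=\zeta\cdot(f\circ\Phi_x).
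\]
The Jacobian of $\Phi_x$ is comparable to $\prod_j\eps_j(x)$. Together with
\eqref{change} this gives
\begin{gather}
\|R_x\|^2\le C\prod_j\eps_j(x)^{-1},\label{Rnorm}\\
\int\phi(x)\|R_xf\|^2dv(x)=\int\phi|f|^2dv+o(1)\|f\|^2.\label{average}
\end{gather}

\section{The Kohn Laplacian on the model group}\label{model}

In this section $X$ is any compact pseudoconvex CR manifold. We use the
\emph{parabolic scale} $\eps_0=\lambda^{-1}$,
$\eps_1=\dots=\eps_{2n}=\lambda^{-1/2}$. We fix a continuous function $F\ge0$,
$F\not\equiv0$, with compact support in $(0,\infty)$, and put
$c_F=(n+1)\int_0^\infty F(t)t^n\,dt$.

\subsection{The model operator}
Fix $x\in K$, and write $s=y_0$ and $z_j=y_{2j-1}+iy_{2j}$. As $\lambda\to\infty$,
$\wh c_{ij}^{\,0}$ tends to $c_{ij}^0(x)$ for $i,j\ge1$, and all the other
structure functions tend to zero, in $\Cinf$ on compact sets. By \eqref{ode},
\begin{equation}\label{limitfields}
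\wh Z_j\longrightarrow Z_j^x=\frac\partial{\partial z_j}
+\frac i2\sum_kL_{jk}(x)\ol z_k\frac\partial{\partial s}
\end{equation}
in the same sense. The model operator is $\Box_x=-\sum_jZ_j^x\ol Z{}_j^x$. It is a
diagonal block of the square of a symmetric first order system whose
coefficients grow linearly. By Chernoff's theorem \cite{Ch73}, all powers of such
a system are essentially self-adjoint on $\Cinf_c(\R^{2n+1})$. Hence so is
$\Box_x$.

\begin{lem}\label{modeltrace}
We have $\Tr\big(\zeta F(\Box_x)\zeta\big)=c_FW(x)$, also when $W(x)=\infty$.
\end{lem}

\begin{proof}
The fields $Z_j^x$ are left invariant on a nilpotent group with Haar measure
$dm_0$. So $F^{1/2}(\Box_x)$ is a convolution operator, and the trace in question
is the squared $L^2$ norm of its convolution kernel. After a unitary change of
$z$ we may assume $L_{jk}(x)=\mu_j\delta_{jk}$. The Fourier transform in $s$ turns
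$\Box_x$ into
\[
\Box^\tau=\sum_jA_j^*A_j,\qquad
A_j=\frac\partial{\partial\ol z_j}+\frac{\tau\mu_j}2z_j,\qquad
[A_j,A_j^*]=\tau\mu_j .
\]
By Plancherel's formula the trace equals
$(2\pi)^{-1}\int_\R F(\Box^\tau)(0,0)\,d\tau$.

If $\mu_j>0$, the spectrum of $A_j^*A_j$ consists of the Landau levels
$|\tau|\mu_jk_j$, with $k_j\in\N_0$ for $\tau>0$ and $k_j\in\N$ for $\tau<0$. The
projection onto each level has diagonal kernel $|\tau|\mu_j/2\pi$ with respect to
$i\,dz_j\wedge d\ol z_j$. For $x\in X_+$ the trace is therefore
\[
\frac{\mu_1\cdots\mu_n}{(2\pi)^{n+1}}
\Big(\sum_{k\in\N_0^n}+\sum_{k\in\N^n}\Big)
\int_0^\infty F(\tau\,k\cdot\mu)\,\tau^n\,d\tau .
\]
The term $k=0$ vanishes because $F(0)=0$, and the others add up to $c_FW(x)$.

If $\mu_j=0$, then $A_j^*A_j=-\partial_{z_j}\partial_{\ol z_j}$ has spectral
density $dt/2\pi$ on $(0,\infty)$. Suppose that exactly $r\ge1$ of the $\mu_j$
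vanish. Keeping only the lowest Landau level in the other variables, we obtain
$F(\Box^\tau)(0,0)\ge c\,\tau^{n-r}$ for $\tau>0$. The trace is then infinite.
\end{proof}

\subsection{Convergence to the model}
Write $dv=h\,dm$.

\begin{prop}\label{strong}
The operators $\lambda^{-n-1}R_xF(\Box_b/\lambda)R_x^*$ are bounded uniformly in
$x\in K$ and in large $\lambda$. For each $x$ they converge strongly to
$h(x)^{-1}\zeta F(\Box_x)\zeta$.
\end{prop}

\begin{proof}
The bound follows from \eqref{Rnorm}. Write
$\Phi_x^*dv=\lambda^{-n-1}h_\lambda\,dm_0$, so that $h_\lambda\to h(x)$ in $\Cinf$
on compact sets. Define a contraction $J_\lambda:L^2(\R^{2n+1})\to L^2(X)$ by
\[
J_\lambda\psi=\lambda^{(n+1)/2}\big(h_\lambda^{-1/2}\psi\big)\circ\Phi_x^{-1}
\]
on a fixed small neighborhood of $x$, and by zero elsewhere. Then
$J_\lambda^*J_\lambda\to I$ strongly. For $\psi\in\Cinf_c$, \eqref{limitfields}
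gives $\|\lambda^{-1}\Box_bJ_\lambda\psi-J_\lambda\Box_x\psi\|\to0$. The functions
$(\Box_x\pm i)\psi$ are dense, so
\begin{equation}\label{intertwine}
G(\Box_b/\lambda)J_\lambda-J_\lambda G(\Box_x)\to0\quad\text{strongly}
\end{equation}
for $G(t)=(t\pm i)^{-1}$. The functions satisfying \eqref{intertwine} form a
closed subalgebra of $\mathscr C_0(\R)$, which contains $F$ by the
Stone--Weierstrass theorem. Finally,
$\lambda^{-(n+1)/2}R_x=\zeta h_\lambda^{-1/2}J_\lambda^*$.
\end{proof}

For a continuous function $\phi\ge0$ put
\[
\nu_\lambda(\phi)=\lambda^{-n-1}\Tr\big(\phi^{1/2}F(\Box_b/\lambda)\phi^{1/2}\big),
\qquad
t_\lambda(x)=\lambda^{-n-1}\Tr\big(R_xF(\Box_b/\lambda)R_x^*\big).
\]
Let $\phi$ be supported in $K$. Apply \eqref{average} to the images of an
orthonormal basis under $F^{1/2}(\Box_b/\lambda)$ and sum. When
$\nu_\lambda(1)<\infty$, this gives
\begin{equation}\label{nut}
\int\phi\,t_\lambda\,dv=\nu_\lambda(\phi)+o(1)\,\nu_\lambda(1).
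\end{equation}
The trace of positive operators is lower semicontinuous under strong convergence.
Proposition~\ref{strong}, Lemma~\ref{modeltrace} and Fatou's lemma therefore give
\begin{equation}\label{fatou}
\liminf_{\lambda\to\infty}\int\phi\,t_\lambda\,dv\ge c_F\int\phi\,W\,dm .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}(i)]
Summing \eqref{nut} and \eqref{fatou} over a partition of unity, we get
$\liminf\nu_\lambda(1)\ge c_F\int_XW\,dm$. If $F\le1$ has support in $(0,1)$, then
$\nu_\lambda(1)\le\lambda^{-n-1}N_a(\lambda)$ for large $\lambda$. For such $F$
the constant $c_F$ can be taken arbitrarily close to $1$.
\end{proof}

\section{Uniform estimates on pseudoconvex CR manifolds}\label{uniform}

Throughout this section we assume that condition (C) holds and that
$\int_XW\,dm<\infty$. In particular, $X_0$ has measure zero.

\subsection{Adapted frames}
Let $p\in X_0$ and $r=\dim\ker\mathcal L_p$. Near $p$ the $r$ smallest eigenvalues
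are separated from the others, so their eigenspaces span a smooth subbundle.
Choose the orthonormal frame so that $Z_1,\dots,Z_r$ span this subbundle. For
$p\in X_+$ take any orthonormal frame and put $r=n$. In both cases the function
\[
\ell=L_{11}+\dots+L_{rr}
\]
is smooth and nonnegative. On a small neighborhood $U$ of $p$ we have
\begin{equation}\label{adapted}
L_{jk}=0\ \ (j\le r<k),\qquad (L_{jk})_{j,k>r}\ge cI,\qquad
(L_{jk})\ge c\,\ell I,\qquad W\asymp\ell^{\,r-n-1},
\end{equation}
by condition (C) and \eqref{Wsize}. We call such a set $U$ \emph{adapted}. The
fields $Y_1,\dots,Y_{2r}$ will be called \emph{weak}, and the fields
$Y_{2r+1},\dots,Y_{2n}$ \emph{strong}. For $y'\in\R^{2r}$ put
\[
\ell_x(y')=\ell\Big(\exp\Big(\sum_{j=1}^{2r}y_jY_j\Big)x\Big).
\]

\begin{lem}\label{type}
For every compact set $K\subset U$ there are $m\in\N$ and $c>0$ such that
$\sum_{|\gamma|\le m}|\partial^\gamma\ell_x(0)|\ge c$ for all $x$ near $K$.
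\end{lem}

\begin{proof}
By compactness it suffices to show that no $\ell_x$ vanishes to infinite order at
$0$. Suppose that one does. Use exponential coordinates
$(y',y'')\in\R^{2r}\times\R^{2n+1-2r}$ centered at $x$. By (F1) the function
$\sqrt\ell$ is Lipschitz, so $\sqrt\ell\le C_N(|y'|^N+|y''|)$ for every $N$. By
\eqref{adapted}, the integral of $W$ over $\{|y'|\le t,\ |y''|\le t^N\}$ is at
least
\[
c_N\,t^{2r+N(2n+1-2r)}\,t^{-2N(n+1-r)}=c_N\,t^{2r-N}.
\]
Taking $N>2r$ and $t\to0$ contradicts the integrability of $W$.
\end{proof}

\subsection{Microlocal decomposition}
Fix $b>1$ and let $V_\lambda$ be the range of
$\mathbf 1_{[\lambda/b,\,b\lambda]}(\Box_b)$. On an adapted set we use the energy
density
\[
e_\lambda(f)=|f|^2+\lambda^{-1}\Big(\sum_{j=1}^n|\ol Z_jf|^2
+\sum_{j=1}^r|Z_jf|^2\Big).
\]

\begin{prop}\label{decomp}
Let $U$ be adapted and $\kappa\in\Cinf_c(U)$. For $\lambda\ge1$ there are linear
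maps $u\mapsto f_j(u)$, $0\le j\le n$, defined on $V_\lambda$, such that
\begin{equation}\label{decompeq}
\kappa u=f_0-\lambda^{-1/2}\sum_{j=1}^nZ_jf_j,\qquad
\int e_\lambda(f_j)\,dv\le C_b\|u\|^2 .
\end{equation}
The $f_j$ are supported in a compact subset of $U$ which depends only on $\kappa$.
\end{prop}

\begin{proof}
Let $f$ be smooth and supported in a fixed compact subset of $U$. Integration by
parts gives $|(Yf,f)|\le C\|f\|(\|f\|+\|\db f\|)$ for any horizontal field $Y$.
Hence \eqref{comm} yields
\begin{equation}\label{ZZ}
\sum_{j\le r}\|Z_jf\|^2\le\re(\ell Df,f)+C\big(\|\db f\|^2+\|f\|^2\big).
\end{equation}

The system $\ol Z_1,\dots,\ol Z_n$ is elliptic outside the two cones
$\Sigma^\pm=\{\pm t\theta:t>0\}$. The symbol of $D$ is $\xi(T)$, which is positive
on $\Sigma^+$ and negative on $\Sigma^-$. Write $\kappa=P^++P^-$, where $P^\pm$
are classical pseudodifferential operators of order zero with kernels compactly
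supported in $U\times U$. We choose them so that the microsupport of $P^+$ lies in
$\{\xi(T)>0\}$ and that of $P^-$ does not meet $\Sigma^+$.

\emph{The negative part.} On the microsupport of $P^-$ we can write $D=D^-+D^0$,
where $D^-$ has nonpositive principal symbol and $D^0$ is microsupported in the
elliptic region. Apply (F3) to $-\ell D^-$ and the elliptic estimate to $D^0$.
Then \eqref{ZZ} gives
\begin{equation}\label{minus}
\|\db P^-u\|^2+\sum_{j\le r}\|Z_jP^-u\|^2\le C\big(\|\db u\|^2+\|u\|^2\big).
\end{equation}

\emph{The positive part.} Let $P$ be any operator of order zero with compactly
supported kernel and with microsupport in $\{\xi(T)>0\}$. For
$\alpha=(\alpha_1,\dots,\alpha_n)$ put $g_k=P\alpha_k$ and
\[
M(\alpha)=\|\alpha\|^2+\sum_{j<k}\|\ol Z_j\alpha_k-\ol Z_k\alpha_j\|^2
+\Big\|\sum_jZ_j\alpha_j\Big\|^2,
\]
where the norms are taken over a sufficiently large compact subset of $U$.
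Commutators of $P$ with vector fields have order zero, so $M(g)\le CM(\alpha)$.
Integration by parts and \eqref{comm} give the Morrey--Kohn identity
\[
M(g)=\sum_k\|\db g_k\|^2+\re\sum_{j,k}(L_{jk}Dg_j,g_k)
+O\Big(\|g\|^2+\|g\|\sum_k\|\db g_k\|\Big).
\]
On the microsupport of $P$, the operator $D$ agrees with one whose principal
symbol is nonnegative. By (F3) and \eqref{adapted},
\[
\re\sum_{j,k}(L_{jk}Dg_j,g_k)\ge c\sum_k\re(\ell Dg_k,g_k)-C\|\alpha\|^2,\qquad
\re(\ell Dg_k,g_k)\ge-C\|\alpha\|^2 .
\]
So $\|\db g_k\|^2$ and $\re(\ell Dg_k,g_k)$ are at most $CM(\alpha)$, and
\eqref{ZZ} gives
\begin{equation}\label{plus}
\|\db P\alpha_k\|^2+\sum_{j\le r}\|Z_jP\alpha_k\|^2\le CM(\alpha),
\qquad 1\le k\le n.
\end{equation}
By (F2), \eqref{minus} and \eqref{plus} hold whenever their right-hand sides are
finite.

Now let $u\in V_\lambda$ and $\alpha=\lambda^{1/2}\db\Box_b^{-1}u$, where $\Box_b$
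is inverted on $V_\lambda$. Then
\[
\|\db u\|^2\le b\lambda\|u\|^2,\qquad\|\alpha\|^2\le b\|u\|^2,\qquad
\db^*\alpha=\lambda^{1/2}u .
\]
Since $[\ol Z_j,\ol Z_k]$ is a section of $T^{0,1}X$, each
$\ol Z_j\alpha_k-\ol Z_k\alpha_j$ is a combination of the $\alpha_l$ with smooth
coefficients. Thus $M(\alpha)\le C_b\lambda\|u\|^2$. Put
\[
f_j=P^+\alpha_j\quad(1\le j\le n),\qquad
f_0=P^-u+\lambda^{-1/2}\sum_j\big([Z_j,P^+]+P^+a_j\big)\alpha_j .
\]
The identity in \eqref{decompeq} follows by applying $P^+$ to
$u=\lambda^{-1/2}\db^*\alpha$. The estimate follows from \eqref{minus}, and from
\eqref{plus} for $P=P^+$ and for $P=[Z_j,P^+]+P^+a_j$.
\end{proof}

\subsection{The scaling method}
Let $K$ be a compact subset of an adapted set, and let $m$ be as in
Lemma~\ref{type}. Let $\delta(x)$ be the mean value of $\ell_x(\lambda^{-1/2}y')$
over $|y'|\le1$. We define the \emph{adapted scale} by
\begin{equation}\label{scale}
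\eps_j=\lambda^{-1/2}\ \text{ for $Y_j$ weak},\qquad
\eps_j=(\delta/\lambda)^{1/2}\ \text{ for $Y_j$ strong},\qquad
\eps_0=\delta/\lambda .
\end{equation}
The function $\delta$ is positive and is bounded in $\mathscr C^2$ uniformly in
$\lambda$. By (F1) the derivative of $\sqrt\delta$ is bounded, so \eqref{scale} is
a scale. For either of our two scales put
\[
\wh\ell=\lambda^{-1}\eps_0(x)^{-1}\,\ell\circ\Phi_x .
\]
We write $\wh Y^I$ for a product of $|I|$ rescaled weak fields.

\begin{lem}\label{geometry}
For the adapted scale the following hold, uniformly in $x\in K$ and in large
$\lambda$.
\begin{itemize}
\item[(i)] The functions $\wh\ell$ and $\wh c_{ij}^{\,k}$ are bounded in
$\Cinf(\ol B_1)$.
\item[(ii)] $\sum_{|I|\le m}|\wh Y^I\wh\ell(0)|\ge c$.
\item[(iii)] $\|R_x\|^2\le C\lambda^{n+1}W(x)$.
\end{itemize}
If $K\subset X_+$, then {\rm(i)} and {\rm(ii)} also hold for the parabolic scale.
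\end{lem}

\begin{proof}
The last assertion is clear, since then $\wh\ell(0)=\ell(x)\ge c$. We consider the
adapted scale.

Let $p$ be the Taylor polynomial of degree $m$ of
$y'\mapsto\ell_x(\lambda^{-1/2}y')$. By Lemma~\ref{type} its norm is at least
$c\lambda^{-m/2}$, while the Taylor remainder on the unit ball is
$O(\lambda^{-(m+1)/2})$. Since $\ell\ge0$ and all norms on polynomials of degree
at most $m$ are equivalent,
\begin{equation}\label{delta}
\delta(x)\asymp\|p\|\asymp\sup_{|y'|\le1}\ell_x(\lambda^{-1/2}y'),\qquad
c\lambda^{-m/2}\le\delta(x)\le C .
\end{equation}
We have
$p(y')/\delta(x)=\sum_{k\le m}\frac1{k!}\big(\sum_{j=1}^{2r}y_j\wh Y_j\big)^k\wh\ell(0)$,
where the $y_j$ are treated as constants. This proves (ii). By \eqref{delta},
$\ell(x)\le C\delta(x)$. Since
$\prod_j\eps_j=\lambda^{-n-1}\delta^{\,n+1-r}$, (iii) follows from \eqref{Rnorm}
and \eqref{adapted}.

Each function in (i) is a fixed smooth function, composed with $\Phi_x$ and
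multiplied by a constant which is at most a fixed power of $\lambda$. Each
derivative in $y$ gains a factor $O(\lambda^{-1/2})$. So all derivatives of
sufficiently high order are bounded, and by interpolation it suffices to bound
the functions themselves.

As $\sqrt\ell$ is Lipschitz, \eqref{delta} gives
$\sqrt\ell\circ\Phi_x\le C\delta^{1/2}+C(\delta/\lambda)^{1/2}$ on $\ol B_1$. Thus
\begin{equation}\label{ellbound}
\ell\circ\Phi_x\le C\delta(x)\quad\text{on }\ol B_1,
\end{equation}
which bounds $\wh\ell$. The ratio $\eps_i\eps_j/\eps_k$ is bounded, except possibly
in the following three cases.

(a) One of $Y_i,Y_j$ is weak, the other is strong, and $k=0$. Then $c_{ij}^0=0$ by
\eqref{adapted}.

(b) $Y_i,Y_j$ are weak and $k=0$. The ratio is $1/\delta$ and
$|c_{ij}^0|\le C\ell$, so \eqref{ellbound} applies.

(c) $Y_i,Y_j$ are weak and $Y_k$ is strong. The ratio is $(\lambda\delta)^{-1/2}$,
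so by \eqref{ellbound} it suffices to prove $|c_{ij}^k|\le C\sqrt\ell$. Let
$\Omega=d\theta$ and let $Y_l$ be strong. Since
$\Omega(Y_i,Y_l)=\Omega(Y_j,Y_l)=0$, the identity $d\Omega(Y_i,Y_j,Y_l)=0$ reads
\[
\Omega([Y_i,Y_j],Y_l)=Y_l\,\Omega(Y_i,Y_j)+\Omega([Y_i,Y_l],Y_j)
-\Omega([Y_j,Y_l],Y_i).
\]
The brackets on the right are horizontal by (a), so the last two terms are
$O(\ell)$. By polarization, $\Omega(Y_i,Y_j)$ is a linear combination of functions
$\mathcal L(Z,\ol Z)$, where $Z$ is a constant combination of $Z_1,\dots,Z_r$.
These functions lie between $0$ and $C\ell$, so the first term is $O(\sqrt\ell)$
by (F1). By (b), the left-hand side equals
$\sum_{k>2r}c_{ij}^k\,\Omega(Y_k,Y_l)+O(\ell)$. The matrix
$(\Omega(Y_k,Y_l))_{k,l>2r}$ has bounded inverse by \eqref{adapted}, and the claim
follows.
\end{proof}

\begin{prop}\label{subelliptic}
Consider the adapted scale, or the parabolic scale with $K\subset X_+$. There are
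$\varrho,\sigma\in(0,1)$ such that, for every $\zeta\in\Cinf_c(B_\varrho)$,
\[
\|\zeta\cdot(f\circ\Phi_x)\|_\sigma^2\le
C_\zeta\int_{B_1}e_\lambda(f)\circ\Phi_x\,dm_0
\]
for all $x\in K$, all large $\lambda$ and all $f$ for which the right-hand side is
finite.
\end{prop}

\begin{proof}
We follow Kohn's multiplier argument \cite{Ko79}. By Lemmas~\ref{frames} and
\ref{geometry}, all coefficients below are uniformly bounded in $\Cinf$ on a fixed
ball, so all constants are uniform. For smooth $g$ supported in a smaller ball put
\[
Q(g)=\|g\|+\sum_{j\le n}\|\ol{\wh Z_j}\,g\|+\sum_{j\le r}\|\wh Z_jg\|.
\]
Call a real vector field $Y$ \emph{controlled} if $\|Yg\|_{\sigma-1}\le CQ(g)$ for
some $\sigma\in(0,1]$. Sums and smooth multiples of controlled fields are
controlled. Comparison of principal symbols gives
$\|\wh Z_jg\|_{-1/2}^2=\|\ol{\wh Z_j}\,g\|_{-1/2}^2+O(\|g\|^2)$. Hence
$\wh Y_1,\dots,\wh Y_{2n}$ are controlled.

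Let $A$ be a rescaled weak field, so that $\|Ag\|\le CQ(g)$, and let $Y$ be
controlled with exponent $\sigma$. The operator $P=\Lambda^{\sigma-2}[A,Y]$ has
order $\sigma-1$. Integration by parts gives
\[
\|[A,Y]g\|_{\sigma/2-1}^2=(AYg,Pg)-(YAg,Pg)
\le C\big(\|Yg\|_{\sigma-1}+\|g\|\big)\big(\|Ag\|+\|g\|\big).
\]
So $[A,Y]$ is controlled.

By \eqref{comm}, $i\sum_{j\le r}[\wh Z_j,\ol{\wh Z_j}]=\wh\ell\,\wh Y_0$ modulo
$\wh Y_1,\dots,\wh Y_{2n}$. Thus $\wh\ell\,\wh Y_0$ is controlled. If
$\psi\wh Y_0$ is controlled, then so is
$(A\psi)\wh Y_0=[A,\psi\wh Y_0]-\psi[A,\wh Y_0]$. Therefore
$(\wh Y^I\wh\ell)\wh Y_0$ is controlled for $|I|\le m$. By
Lemma~\ref{geometry}(ii), $\wh Y_0$ is controlled on a fixed ball $B_\varrho$. We
conclude that $\|g\|_\sigma\le CQ(g)$ for $g$ supported in $B_\varrho$, with some
$\sigma>0$. Apply this to $g=\zeta\cdot(f\circ\Phi_x)$, using (F2) and
$\eps_j\le C\lambda^{-1/2}$.
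\end{proof}

\subsection{Counting near the degenerate set}
We use Rellich's theorem in the following form. For all $\sigma,\eta>0$ there is
an orthogonal projection $\Pi$ of finite rank in $L^2(\R^{2n+1})$ such that
\begin{equation}\label{rellich}
\|(1-\Pi)g\|^2\le\eta\|g\|_\sigma^2\qquad\text{for $g$ supported in $\ol B_1$}.
\end{equation}

\begin{prop}\label{count}
There is $\lambda_1$, independent of $b$, such that
\begin{equation}\label{dim}
\dim V_\lambda\le C_b\lambda^{n+1}\qquad\text{for }\lambda\ge\lambda_1 .
\end{equation}
Let $(u_k)$ be an orthonormal basis of $V_\lambda$. For every $\eta>0$ there is
$C_{b,\eta}$ such that, for all smooth $\chi:X\to[0,1]$,
\begin{equation}\label{noconc}
\limsup_{\lambda\to\infty}\lambda^{-n-1}\sum_k\|\chi u_k\|^2
\le C_b\Big(\eta+C_{b,\eta}\int_X\chi^2\,W\,dm\Big)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Apply Proposition~\ref{decomp} to a finite partition of unity subordinate to
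adapted sets. Let $\mathcal F$ be the resulting finite collection of linear maps
$u\mapsto f(u)$. Sum the identities \eqref{decompeq}, take the inner product with
$\chi^2u$ and integrate by parts. Since $\|\db u\|^2\le b\lambda\|u\|^2$, we get
\begin{equation}\label{chiu}
\|\chi u\|^2\le\big(C_b+C_\chi\lambda^{-1/2}\big)\,\|u\|
\sum_{f\in\mathcal F}\|\chi f(u)\|,\qquad u\in V_\lambda .
\end{equation}

Fix $f\in\mathcal F$. In the corresponding adapted set choose a compact
neighborhood $K$ of the supports of the functions $f(u)$. Use the adapted scale on
$K$, with $\zeta$ supported in $B_\varrho$. Let $u_1,\dots,u_M\in V_\lambda$ be
orthonormal. The map $f$ is bounded in $L^2$, so Bessel's inequality and
Lemma~\ref{geometry}(iii) give
\[
\sum_k\|\Pi R_xf(u_k)\|^2\le C_b\,(\rank\Pi)\,\lambda^{n+1}W(x).
\]
By \eqref{rellich}, Proposition~\ref{subelliptic}, \eqref{change} and
\eqref{decompeq}, we can choose $\Pi$ so that
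\[
\int_K\|(1-\Pi)R_xf(u_k)\|^2dv(x)\le\eta\quad\text{for all }k.
\]
Hence, for every continuous $\phi:X\to[0,1]$ supported in $K$,
\begin{equation}\label{key}
\sum_{k=1}^M\int\phi(x)\|R_xf(u_k)\|^2dv(x)
\le\eta M+C_{b,\eta}\lambda^{n+1}\int\phi\,W\,dm .
\end{equation}
This holds for $\lambda\ge\lambda_1$, where $\lambda_1$ depends neither on $b$ nor
on $\eta$.

Fix such a function $\phi_0$ equal to $1$ on the supports of the $f(u)$. By
\eqref{average}, after enlarging $\lambda_1$ independently of $b$ and $\eta$, the
left-hand side of \eqref{key} for $\phi=\phi_0$ is at least
$\frac12\sum_k\|f(u_k)\|^2$. By \eqref{chiu} with $\chi=1$ we have
$M\le C_b\sum_{f}\sum_k\|f(u_k)\|^2$. Therefore
\[
M\le C_b\eta M+C_{b,\eta}\lambda^{n+1}\int_XW\,dm,
\]
and a small $\eta$ gives \eqref{dim}.

Now take $M=\dim V_\lambda$ and $\phi=\chi^2\phi_0$. By \eqref{average},
\eqref{key} and \eqref{dim},
\[
\limsup_{\lambda\to\infty}\lambda^{-n-1}\sum_k\|\chi f(u_k)\|^2
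\le C_b\eta+C_{b,\eta}\int_X\chi^2\,W\,dm .
\]
Sum \eqref{chiu} over $k$ and apply the Cauchy--Schwarz inequality and \eqref{dim}
to obtain \eqref{noconc}.
\end{proof}

\section{The Weyl law}\label{final}

\subsection{Proof of Theorem~\ref{thm2}}
Part (i) was proved in Section~\ref{model}. It gives (ii) when the integral is
infinite. So we assume that $\int_XW\,dm<\infty$ and that (C) holds.

Let $F$ be as in Section~\ref{model}, and choose $b$ so that $F$ is supported in
$[1/b,b]$. By \eqref{dim}, $\nu_\lambda(1)$ is bounded. We first prove that
\begin{equation}\label{upper}
\limsup_{\lambda\to\infty}\nu_\lambda(\phi)\le c_F\int\phi\,W\,dm
\end{equation}
when $\phi\ge0$ is continuous, with support in a compact set
$K\subset U\cap X_+$ and $U$ is adapted.

We use the parabolic scale. Take $\zeta,\zeta'\in\Cinf_c(B_\varrho)$ with
$\zeta'=1$ near the support of $\zeta$. Apply Proposition~\ref{decomp} with
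$\kappa=1$ near $K$. For $u\in V_\lambda$ and $x\in K$ put $\wh u=u\circ\Phi_x$,
$\wh f_j=f_j\circ\Phi_x$ and
\[
E(x)=\int_{B_1}\Big(|u|^2+\lambda^{-1}|\db u|^2
+\sum_{j=0}^ne_\lambda(f_j)\Big)\circ\Phi_x\,dm_0 .
\]
Then $\int_KE\,dv\le C\|u\|^2$ by \eqref{change} and \eqref{decompeq}. For large
$\lambda$ we have $\wh u=\wh f_0-\sum_j\wh Z_j\wh f_j$ on $B_1$. Insert this in the
first factor of $(\zeta\wh u,\Lambda^\sigma\zeta\wh u)$, integrate by parts, and
commute $\ol{\wh Z_j}$ with $\zeta\Lambda^\sigma\zeta$. By
Proposition~\ref{subelliptic} we get
\[
\|\zeta\wh u\|_{\sigma/2}^2\le C\sum_{j=0}^n\|\zeta'\wh f_j\|_\sigma
\Big(\|\wh u\|_{L^2(B_1)}+\sum_{k=1}^n\|\ol{\wh Z_k}\,\wh u\|_{L^2(B_1)}\Big)
\le CE(x).
\]
To justify the computation, replace $\Lambda^\sigma$ by
$\Lambda^\sigma(1+t\Lambda)^{-2}$ and let $t\to0$.

By \eqref{rellich}, for each $\eta>0$ there is therefore a projection $\Pi$ of
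finite rank such that
\[
\int_K\|(1-\Pi)R_xu\|^2dv(x)\le\eta\|u\|^2,\qquad u\in V_\lambda .
\]
Summing over an orthonormal basis of eigenfunctions in $V_\lambda$ and using
\eqref{dim}, we obtain
\[
\int\phi\,t_\lambda\,dv\le
\int\phi(x)\,\lambda^{-n-1}\Tr\big(\Pi R_xF(\Box_b/\lambda)R_x^*\Pi\big)\,dv(x)+C\eta .
\]
By Proposition~\ref{strong} the last integrand is uniformly bounded and converges
pointwise. By Lemma~\ref{modeltrace} its limit is at most $c_F\,\phi\,W/h$. Now
\eqref{upper} follows from dominated convergence and \eqref{nut}, on letting
$\eta\to0$.

Next let $\chi:X\to[0,1]$ be smooth and equal to $1$ near $X_0$. Then $1-\chi^2$ is
a finite sum of functions to which \eqref{upper} applies. With \eqref{noconc} this
gives
\[
\limsup_{\lambda\to\infty}\nu_\lambda(1)\le c_F\int_XW\,dm
+C\Big(\eta+C_{b,\eta}\int_X\chi^2\,W\,dm\Big)^{1/2}.
\]
Shrink the support of $\chi$ to the null set $X_0$, and then let $\eta\to0$.
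Together with the lower bound of Section~\ref{model}, this proves
\begin{equation}\label{traceF}
\lim_{\lambda\to\infty}\lambda^{-n-1}\Tr F(\Box_b/\lambda)=c_F\int_XW\,dm .
\end{equation}

It remains to count the lower part of the spectrum. Taking $\lambda=\lambda_1$ and
$b$ large in \eqref{dim}, we see that every compact subinterval of $(0,\infty)$ has
a spectral projection of finite rank. Taking $b=2$ and summing over dyadic
intervals, we get $N_a(\lambda)\le C\lambda^{n+1}+C_a$. Let $0<\eta<1$, and
approximate $\mathbf 1_{[\eta,1]}$ from above by functions $F$ in \eqref{traceF}.
Then
\[
\limsup_{\lambda\to\infty}\lambda^{-n-1}N_a(\lambda)
\le C\eta^{n+1}+(1-\eta^{n+1})\int_XW\,dm .
\]
Letting $\eta\to0$ completes the proof of Theorem~\ref{thm2}.\qed

\begin{proof}[Proof of Theorem~\ref{thm1} and Corollary~\ref{cor3}]
If $X$ is strongly pseudoconvex, then (C) is vacuous and $W$ is continuous. If $X$
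is also embeddable, then $N=N_a$ for small $a$, and Theorem~\ref{thm2} applies.
For the Levi metric we have $\mu_j=1$ and $dm=|\theta\wedge(d\theta)^n|/n!$. There
are $\binom{k+n-1}{n-1}$ elements of $\N_0^n$ and $\binom{k-1}{n-1}$ elements of
$\N^n$ with sum $k$, which gives \eqref{levi}. For $n=1$, (C) always holds, and
each series in \eqref{W} equals $\pi^2/(6\mu_1^2)$. Hence $W=1/(24\mu_1)$.
\end{proof}

\subsection{Eigenfunctions and the heat trace}

\begin{cor}\label{local}
Assume that {\rm(C)} holds and that $\int_XW\,dm<\infty$. Then the spectrum of
$\Box_b$ in $[a,\infty)$ is discrete. If $\lambda_k$ are the eigenvalues there and
$u_k$ are corresponding orthonormal eigenfunctions, then
\[
\lambda^{-n-1}\sum_{\lambda_k\le\lambda}|u_k|^2\,dv\longrightarrow W\,dm
\quad\text{weakly},\qquad
\lim_{t\to0^+}t^{n+1}\sum_ke^{-t\lambda_k}=(n+1)!\int_XW\,dm .
\]
\end{cor}

\begin{proof}
Discreteness was shown above. Since $\nu_\lambda(1)$ is bounded, \eqref{nut} and
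\eqref{fatou} give $\liminf\nu_\lambda(\phi)\ge c_F\int\phi W\,dm$ for every
continuous $\phi:X\to[0,1]$. Applying this also to $1-\phi$ and using
\eqref{traceF}, we get $\nu_\lambda(\phi)\to c_F\int\phi W\,dm$. We pass from $F$ to
a sharp spectral cutoff as above. The second assertion follows from \eqref{weyl}
and the identity
$\sum_ke^{-t\lambda_k}=t\int_a^\infty e^{-t\lambda}N_a(\lambda)\,d\lambda$.
\end{proof}

\subsection{Weakly pseudoconvex examples}\label{examples}

(1) Let $e\in\C^n$ be a unit vector and let
\[
X=\big\{(z,w)\in\C\times\C^n:\ |w|^2+|z|^4+|z|^2|w-e|^2=1\big\}.
\]
The left-hand side is $|G|^2$ for the holomorphic map $G=(w,z^2,z(w-e))$, and its
differential does not vanish on $X$. So $X$ is a smooth compact pseudoconvex
hypersurface. The determinant of the complex Hessian of $|G|^2$ is the sum of the
squared moduli of the maximal minors of $dG$, which is at least $4|z|^2+|w-e|^2$.
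Hence $X_0$ is the single point $p=(0,e)$, the Levi form has corank one there, and
$\mu_1\ge c\operatorname{dist}(\cdot,p)^2$. It follows that
$W\le C\operatorname{dist}(\cdot,p)^{-2n}$, which is integrable in dimension $2n+1$.
The limit \eqref{weyl} is therefore finite for every $n\ge1$.

\smallskip
(2) Let $k\ge2$ be an integer and let
$X=\{(z,w)\in\C^n\times\C:\ |z|^{2k}+|w|^2=1\}$. Here $X_0$ is the circle
$\{z=0\}$, and near it all the Levi eigenvalues are comparable to $|z|^{2k-2}$.
Thus (C) holds and $W\asymp|z|^{2-2k}$. By Theorem~\ref{thm2},
$N_a(\lambda)=O(\lambda^{n+1})$ if and only if $k\le n$.

\end{document}
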